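\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\Re}{\operatorname{Re}}

\title{Elliptic dilogarithms and quotients of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish seven new cases of Boyd's conjectures on Mahler measures, for elliptic curves of conductors $34$, $37$, $66$, $84$ and $90$. As a consequence, the conjecture for the family $(1+y)(1+z)(y+z)-kyz$ holds for every integer $k$ for which the conductor is less than $102$.
\end{abstract}

\section{Introduction}
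\subsection{Quotients of modular curves}
A proof of one of Boyd's identities usually connects two elements of $K_2$. One is the symbol of the coordinates on a plane curve $E$, whose regulator is the Mahler measure \cite{De,RV}. The other is a symbol of modular units, whose regulator is an $L$-value \cite{Be}. In Mellit's treatment of conductor $14$ \cite{Me} the two live on isogenous curves, because $X_0(14)$ has genus one. Many later proofs rely on a parametrization of $E$ by modular units, which exists for only finitely many curves over $\Q$ \cite{Br3}.

Here we work with units which need not descend to $E$. We choose them as symmetric as possible under the normalizer of the congruence subgroup. Their symbol then comes from a cover of $E$ of degree at most $3$, and a few Steinberg relations carry it down to $E$. In five of our cases the resulting combination of elliptic dilogarithms is the required one, up to distribution relations. In the other two we close the gap with Mellit's parallel lines.

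\subsection{Boyd's conjectures}
Write $M(P)$ for the mean of $\log|P|$ over the torus $|y|=|z|=1$, and put
\[
g(k)=M\bigl((1+y)(1+z)(y+z)-kyz\bigr),\qquad n(k)=M(y^3+z^3+1-kyz).
\]
Let $D(a_1,a_3)$ be the curve $Y^2+a_1XY+a_3Y=X^3$, and let $E_g(k)=D(k-2,k)$. Boyd's conjectures \cite{Bo} say that $g(k)\in\Q^\times L'(E_g(k),0)$ for integers $k\neq-1,0,8$, and that $n(k)\in\Q^\times L'(D(k,1),0)$ for integers $k\le-1$ and $k>3$. As far as we know, the following integers have been settled (compare the tables in \cite{MS,Sa}).
\begin{center}
\begin{tabular}{lll}
Mahler measures & Conductors & Reference\\ \hline
$g(2)$, $g(-4)$, $n(-6)$ & $36$, $27$ & \cite{RV}\\
$g(1)$, $g(7)$, $g(-8)$, $n(-1)$, $n(5)$ & $14$ & \cite{Me}\\
$g(4)$, $g(-2)$ & $20$ & \cite{RZ}\\
$n(-2)$, $n(-3)$ & $35$, $54$ & \cite{Br2}\\
$g(3)$, $g(9)$, $g(24)$ & $30$ & \cite{MS}
\end{tabular}
\end{center}
We add seven identities, belonging to seven different isogeny classes.

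\begin{thm}\label{main}
The following hold, where $N$ is the conductor of the curve:
\begin{align}
g(16)&=3\,L'(E_g(16),0), & N&=34,\label{c34}\\
g(-3)&=L'(E_g(-3),0), & N&=66,\label{c66}\\
g(6)&=\tfrac12\,L'(E_g(6),0), & N&=84,\label{c84}\\
g(5)&=\tfrac12\,L'(E_g(5),0), & N&=90,\label{c90a}\\
g(-16)&=L'(E_g(-16),0), & N&=90,\label{c90b}\\
g(80)&=\tfrac32\,L'(E_g(80),0), & N&=90,\label{c90c}\\
n(4)&=\tfrac32\,L'(D(4,1),0), & N&=37.\label{c37}
\end{align}
\end{thm}

Together with the table and Proposition \ref{list}, this gives the next statement.

\begin{cor}
Boyd's conjecture for $g(k)$ is true for all integers $k$ such that $E_g(k)$ is an elliptic curve of conductor less than $102$.
\end{cor}

\subsection{The regulator}
For a compact Riemann surface $C$ with a holomorphic $1$-form $\omega$, put
\[
\langle\{u,v\},\omega\rangle_C=2\int_C\log|u|\,d\arg v\wedge\omega\qquad(u,v\in\C(C)^\times).
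\]
This is bimultiplicative and antisymmetric in $u,v$. It vanishes if $u$ is constant or if $u+v=1$ \cite{Bl}. We write $\equiv$ for equality of symbols modulo these relations and torsion.

Let $C\to E$ be a finite map with norm $\Nm$, and suppose that $v$ and $\omega$ come from $E$. Integration along the fibres gives
\begin{equation}\label{proj}
\langle\{u,v\},\omega\rangle_C=\langle\{\Nm u,v\},\omega\rangle_E .
\end{equation}

\subsection{Elliptic dilogarithm}
On an elliptic curve $E$ we use the odd function $R=R_{E,\omega}$ of \cite[Section 1.4]{Me}, extended linearly to divisors. We need only two of its properties. The first is Bloch's formula
\[
\langle\{u,v\},\omega\rangle_E=R\bigl((u)*(v)^-\bigr),
\]
where $[p]*[p']=[p+p']$ and $[p]^-=[-p]$. The second is the distribution relation for an isogeny $\varphi:E'\to E$:
\begin{equation}\label{isog}
R_{E,\omega}(p)=\sum_{\varphi(p')=p}R_{E',\varphi^*\omega}(p').
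\end{equation}
For multiplication by $2$ it reads
\begin{equation}\label{dup}
R(2p)=2\sum_{2e=0}R(p+e).
\end{equation}

\subsection{Remarks}
The Rankin--Selberg argument of Section \ref{sec:be} is Beilinson's, and we follow its explicit versions in \cite{Br1,Me}. The computation of norms by Steinberg relations in Section \ref{sec:norms} is an instance of the method of Rosset and Tate \cite{RT}. Modular equations like those of Proposition \ref{modeq}, but linear in $t$, were applied to conductors $21$ and $30$ in \cite{LSZ,MS}. Rogers \cite{Ro} gives a conjectural description of the rational factors and records the factor in (\ref{c34}) numerically.

We do not prove the conjectures for all $k$. Our method needs the modular parametrization to be, up to a map of small degree, the quotient by a group of automorphisms. In particular it has not reached $g(-9)$ and $n(-5)$, of conductors $102$ and $38$.

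\section{Families of elliptic curves}
\subsection{Deuring form}
The point $P=(0,0)$ of $D(a_1,a_3)$ has order $3$. Completing the square turns $E_g(k)$ into
\begin{equation}\label{Eg}
W^2=(X+1)\bigl(4X^2+k(k-4)X+k^2\bigr).
\end{equation}
Let $Q$ be the point with $X=-1$, and let $Q'$, $Q''$ be the other points of order $2$. The points $\pm P+Q$ have $X=k$.

For a real elliptic curve with a holomorphic form $\omega\ne0$, let $\Omega$ be the absolute value of the integral of $\omega$ over the identity component $E(\R)^0$. By \cite[Sections 2.3 and 5.1]{Me}, for real $k\neq-1,0,8$
\begin{equation}\label{gR}
g(k)=\frac{3}{\pi\Omega}\,\bigl|R_{E_g(k),\omega}(\Delta)\bigr|,\qquad\Delta=[P+Q]-[P],
\end{equation}
and for $k>3$
\begin{equation}\label{nR}
n(k)=\frac{9}{2\pi\Omega}\,\bigl|R_{D(k,1),\omega}(P)\bigr| .
\end{equation}

\subsection{Isogenies of order $2$}
The quotient $E_g(k)/\langle Q\rangle$ is $E_g(-8/k)$ \cite[Section 5.2]{Me}. Applying this twice gives multiplication by $\pm2$, so $Q'$ and $Q''$ are mapped to $Q$. Hence (\ref{isog}) and (\ref{gR}) give
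\begin{equation}\label{gPsi}
g(-8/k)=\frac{3}{\pi\Omega'}\bigl|R_{E_g(k),\omega}(\Psi)\bigr|,\quad\Psi=[P+Q']+[P+Q'']-[P]-[P+Q].
\end{equation}
Here $\Omega'=\Omega/2$ if $Q\in E_g(k)(\R)^0$, and $\Omega'=\Omega$ otherwise.

\subsection{Small conductors}
\begin{prop}\label{list}
The integers $k$ for which $E_g(k)$ has conductor $N<102$ are
\[
-16,\ -8,\ -4,\ -3,\ -2,\ 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 9,\ 16,\ 24,\ 80 .
\]
\end{prop}
\begin{proof}
The discriminant is $k^3(k+1)^2(k-8)$. By Tate's algorithm $N$ is its radical, with an extra factor $2$ if $\ord_2k\in\{1,2\}$ and an extra factor $3$ if $k\equiv2\pmod3$.

Suppose that a prime $p\ge17$ divides $N<102$. Since $N$ is even, $p$ is its only odd prime factor. So two of $|k|$, $|k+1|$, $|k-8|$ are powers of $2$, and $k\in\{-8,-2,1,4,7,16\}$. Otherwise $k(k+1)$ has no prime factor above $13$. The finitely many such $k$ are tabulated in \cite{Le}, and computing $N$ for them gives the list.
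\end{proof}

\section{Beilinson's theorem}\label{sec:be}
Let $\X$ be the modular curve of a congruence subgroup, $v$ a modular unit and $\omega$ a holomorphic $1$-form on $\X$. In the standard parameter $q$ at a cusp $c$, write $\omega=\sum a_nq^n\,dq/q$ and $d\log v=\sum b_nq^n\,dq/q$. Let $I_c(\omega,v)$ be the value at $s=2$ of the analytic continuation of $\sum_{n\geq1} a_n\overline{b_n}\,n^{-s}$.

\begin{prop}\label{RS}
For modular units $u$, $v$ we have
\[
\langle\{u,v\},\omega\rangle_\X=\pi\sum_c\ord_c(u)\,I_c(\omega,v).
\]
\end{prop}
\begin{proof}
Let $\omega=2\pi if\,d\tau$ and $d\log v=2\pi ih\,d\tau$, with $\tau=x+iy$. The left side is $-8\pi^2\int\log|u|\,f\bar h\,dx\,dy$. Let $E_c(\tau,s)$ be the real-analytic Eisenstein series of the cusp $c$. By the Kronecker limit formula, $\log|u|$ differs by a constant from the value of $-2\pi\sum_c\ord_c(u)E_c(\tau,s)$ at $s=1$. Unfolding gives
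\[
\int_\X E_c(\tau,s)f\bar h\,dx\,dy=\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\sum_{n\ge1}\frac{a_n\overline{b_n}}{n^{s+1}} .
\]
Constants, including the residue of $E_c$ at $s=1$, contribute nothing, because $f$ is orthogonal to the Eisenstein series $h$. Now put $s=1$.
\end{proof}

If $\gamma$ normalizes the group, then the term of the cusp $\gamma\infty$ equals $\ord_\infty(\gamma^*u)\,I_\infty(\gamma^*\omega,\gamma^*v)$. We shall therefore only need $I=I_\infty$.

Let $f=\sum a_nq^n$ be the newform of an elliptic curve of conductor $N$, and let $\omega_f=f\,dq/q$. Recall from \cite{AL} that $a_p=0$ if $p^2\mid N$, and that $w_p^*\omega_f=-a_p\omega_f$ if $p\,\|\,N$, where $w_p$ is the Atkin--Lehner involution. Also $L'(f,0)=\pm NL(f,2)/4\pi^2$, and this number is positive when $L(f,1)\neq0$. For a Dirichlet character $\chi$, comparison of Euler factors gives
\begin{equation}\label{conv}
\sum_{n\ge1}\frac{a_n}{n^s}\sum_{d\mid n}d\chi(d)=L(f,s)\,L(f,\chi,s-1)\prod_{p\nmid N}\bigl(1-\chi(p)p^{2-2s}\bigr).
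\end{equation}

Put $\eta_d=\eta(d\tau)$ and let $v=\prod_{d\mid N}\eta_d^{e_d}$. Then $b_n=-\sum_de_d\,d\,\sigma_1(n/d)$. Since $a_{dn}=a_da_n$ for $d\mid N$, formula (\ref{conv}) with $\chi=1$ yields
\begin{equation}\label{kappa}
|I(\omega_f,v)|=\kappa\,|L(f,1)L'(f,0)|,\qquad
\kappa=\frac{24}{N\prod_{p\mid N}(1-p^{-2})}\,\Bigl|\sum_{d\mid N}\frac{e_da_d}{d}\Bigr| .
\end{equation}

\section{Norms and parallel lines}\label{sec:norms}
\subsection{Norms of symbols}
\begin{prop}\label{sym}
\begin{enumerate}
\item[(i)] We have $\{m+\alpha,m+\beta\}\equiv\bigl\{\frac{m+\alpha}{m+\beta},\alpha-\beta\bigr\}$.
\item[(ii)] Let $C\to E$ have degree $2$, let $\omega$ come from $E$, and let $u=a+bv$ with $a,b\in\C(E)^\times$. Then
\[
\langle\{u,v\},\omega\rangle_C=\bigl\langle2\{a,b\}+\{a,\Nm v\}+\{\Nm u,a/b\},\omega\bigr\rangle_E .
\]
\item[(iii)] Put $A=u+u^{-1}$, $B=v+v^{-1}$, $z=\frac{u-v}{uv-1}$ and $h=\frac{A+2}{B+2}$. Then
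\[
\{u,v\}\equiv\{z,h\},\qquad z+z^{-1}+2=\frac{A-2}{h-1}.
\]
Inverting either one of $u$, $v$ inverts $z$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), expand the Steinberg relation $\bigl\{\frac{m+\alpha}{\alpha-\beta},\frac{m+\beta}{\beta-\alpha}\bigr\}\equiv0$. For (ii), expand $\{u/a,-bv/a\}\equiv0$ and use (\ref{proj}).

For (iii), put $r=(u+1)/(v+1)$. Then $h=r^2v/u$ and
\[
z=\frac{1-r}{1-vr}=\frac{u\,(v/u-1)}{1-uv}.
\]
The first expression gives $\{z,r\}\equiv\{1-vr,v\}\equiv\{1-uv,v\}$. The second gives $\{z,v/u\}\equiv\{u,v\}-2\{1-uv,v\}$. Thus $\{z,h\}\equiv\{u,v\}$. The other assertions follow by substitution.
\end{proof}

The equations of two parallel lines differ by a constant. So if two distinct parallel lines cut out divisors $L$, $L'$ on a Weierstrass cubic, then
\begin{equation}\label{par}
R\bigl((L-3[0])*(L'-3[0])^-\bigr)=0 .
\end{equation}
This is \cite[Proposition 4.1]{Me}.

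\subsection{Lines for a $\Gamma_1(12)$-structure}
On $E_g(3)$ the points with $\bar p=-p$ form a circle $\gamma^-$, which generates the anti-invariant part of the integral homology. Put $\Omega^-=|\int_{\gamma^-}\omega|$, and let $Z$ be a point with $X=-3$.

\begin{prop}\label{p80}
The curve $E_g(80)$ is isogenous over $\Q$ to the twist of $E_g(3)$ by $-3$, and
\[
g(80)=\frac{6}{\pi\Omega^-}\,\bigl|R_{E_g(3),\omega}(2[Z]-[Z+P]-[Z-P])\bigr| .
\]
\end{prop}
\begin{proof}
In the coordinates $x=16X$, $y=64W$, the curve $E_g(5/4)$ is
\[
y^2=4x^3+(3x-80)^2 .
\]
It has a point $M$ of order $12$, whose multiples $M,\dots,6M$ are
\[
(80,1440),\ (20,180),\ (8,72),\ (0,80),\ (-10,90),\ (-16,0).
\]
By V\'elu's formulas, $x=-(3X^3+X^2+9X+27)/X^2$ defines an isogeny $\rho:E_g(3)\to E_g(5/4)$ over $\Q(\sqrt{-3})$ with $\bar\rho=-\rho$. Its kernel is $\langle P\rangle$, and the kernel of its dual is $\langle4M\rangle$. We may assume that $\rho(Z)=3M$.

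Give $E_g(5/4)$ the form whose pullback is $\omega$, and put $r_j=R(jM)$. The real period of this form is $\Omega^-$, since $\rho$ maps $\gamma^-$ bijectively onto the real locus. By (\ref{isog}) for $\rho$ and for its dual,
\[
R([Z]+[Z+P]+[Z-P])=r_3,\qquad R(Z)=3(r_1-r_3+r_5).
\]
So the value of $R$ in the statement is $9r_1-10r_3+9r_5$.

Next we pass to $E_g(5/4)/\langle6M\rangle=E_g(-32/5)$, where the real period is $\Omega^-/2$. Its points of order $2$ are $e_1$, $e_2$, $e_3$, with $X=-16/25$, $-1$, $-16$ respectively. The point $e_1$ lies on the identity component, so it is the image of $3M$. From (\ref{isog}) and (\ref{dup}) we get
\begin{gather*}
R(P)=r_4-r_2,\qquad R(P+e_1)=r_1-r_5,\\
R(P+e_2)=r_2-\tfrac32r_4,\qquad R(P+e_3)=\tfrac12r_2-r_1+r_5 .
\end{gather*}
The map $X\mapsto X/16$ identifies this curve with $E_g(-1/10)$ and takes $e_3$ to $Q$. Hence (\ref{gPsi}) gives
\[
g(80)=\frac{3}{\pi\Omega^-}\,|4r_1+3r_2-5r_4-4r_5| .
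\]

Finally, the parallel lines $y=3x-80$, $y=3x+48$ and $y=3x+120$ cut out the divisors $3[8M]$, $2[3M]+[6M]$ and $[2M]+2[5M]$. Pairing the second line with each of the others in (\ref{par}) gives
\[
r_2+2r_3+3r_4+2r_5=0,\qquad -4r_1+r_2+6r_3-r_4-6r_5=0 .
\]
Adding $-\frac12$ times the first relation and $\frac72$ times the second to $2(9r_1-10r_3+9r_5)$, we obtain $4r_1+3r_2-5r_4-4r_5$.
\end{proof}

\section{Curves of conductors $34$, $66$ and $90$}
\subsection{Modular equations}
For $N=34$ and $66$, let $G$ be the group of Atkin--Lehner involutions.

The group $\Gamma_0(90)$ is conjugate to $\pm\Gamma(3)\cap\Gamma_0(10)$, so $PSL_2(\mathbb F_3)\cong A_4$ acts on $X_0(90)$. The translation $\tau\mapsto\tau+\frac13$ is an element of order $3$, and the three conjugates of $w_9$ generate the Klein subgroup $V$. The involution $w_{10}$ commutes with $A_4$, while $w_2$ and $w_5$ normalize it and invert the translation. Let $\sigma\in V\setminus\{1,w_9\}$ and $G=\langle w_2,w_5,w_9,\sigma\rangle$. Then $|G|=16$ and $G/\langle w_9\rangle\cong(\Z/2)^3$.

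In all three cases $G$ permutes the cusps simply transitively. Put $\theta_d=\eta_d\eta_{9d}/\eta_{3d}^2$ and define
\begin{align*}
N=34:\quad&u=\frac{\eta_1\eta_2}{\eta_{17}\eta_{34}},\quad v=\Bigl(\frac{\eta_2\eta_{17}}{\eta_1\eta_{34}}\Bigr)^3;\\
N=66:\quad&u=\frac{\eta_1\eta_3\eta_{11}\eta_{33}}{\eta_2\eta_6\eta_{22}\eta_{66}},\quad v=\frac{\eta_2\eta_3\eta_{22}\eta_{33}}{\eta_1\eta_6\eta_{11}\eta_{66}};\\
N=90:\quad&u=\Bigl(\frac{\theta_2\theta_5}{\theta_1\theta_{10}}\Bigr)^3,\quad v=\frac{\theta_1\theta_5}{\theta_2\theta_{10}},\quad v'=\frac{\theta_1\theta_2}{\theta_5\theta_{10}},\quad \xi=\Bigl(\frac{\eta_6\eta_{15}}{\eta_3\eta_{30}}\Bigr)^2 .
\end{align*}
By the standard formulas for eta quotients \cite[Theorems 1.64, 1.65]{On}, these are units on $X_0(N)$, and $G$ acts on the divisor of each through a quadratic character. For $N=34,66$ its value at $w_m$ is $e_m/e_1$. For $N=90$ its values at $(w_2,w_5,w_9,\sigma)$ are
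\begin{gather*}
\chi_u=(-,-,+,-),\qquad\chi_v=(-,+,+,-),\\
\chi_{v'}=(+,-,+,-),\qquad\chi_\xi=(-,-,+,+).
\end{gather*}
In each case $\ord_\infty u=-2$.

\begin{prop}\label{modeq}
The function field of $X_0(N)/G$ has a generator $t=q^{-1}+O(1)$ such that
\begin{align*}
N=34:\quad&u+17/u=t^2-t-8,&&v+1/v=t^2+3t;\\
N=66:\quad&u+4/u=t^2-3t-2,&&v+1/v=t;\\
N=90:\quad&u+1/u=t^2+5t+8,&&v+1/v=t,\\
&v'+1/v'=t^2+t-4,&&\xi+1/\xi=t+1 .
\end{align*}
\end{prop}
\begin{proof}
Let $U$ be one of the units. An element of $\ker\chi_U$ multiplies $U$ by a constant, and the constant is $1$ if the element has a non-cuspidal fixed point. The involution $w_m$ has one whenever $-m$ is a square modulo $N/m$. The following generators of the kernels therefore have such fixed points:
\begin{itemize}
\item for $N=34$, the element $w_2$ for $u$, and $w_{34}$ for $v$;
\item for $N=66$, the elements $w_{11},w_{33}$ for $u$, and $w_{11},w_{66}$ for $v$;
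\item for $N=90$, the elements $w_5,w_9,\sigma w_{10}$ for $v$, and $w_9,\sigma,w_{90}$ for $\xi$ (note that $\sigma w_{10}$ is conjugate to $w_{90}$).
\end{itemize}
For these six units, $U+c/U$ is $G$-invariant for some constant $c$ depending on $U$. One of these sums has a simple pole at the only cusp of $X_0(N)/G$; for $N=34$ take the difference of the two sums instead. This provides a generator $t$, and all the sums are polynomials in it. Comparing expansions up to $q^3$ determines the constants and the polynomials, with
\begin{align*}
N=34:\quad&t=q^{-1}+3q+2q^2+5q^3+\cdots,\\
N=66:\quad&t=q^{-1}+1+2q+q^3+\cdots,\\
N=90:\quad&t=q^{-1}-1+q+2q^2-2q^4+3q^5+q^7+\cdots.
\end{align*}

Two units of level $90$ remain:
\begin{align*}
u&=q^{-2}(1+3q+6q^2+7q^3+6q^4+3q^5+q^6+3q^7+9q^8+\cdots),\\
v'&=q^{-2}(1-q-2q^2+3q^3-2q^4-q^5+9q^6-9q^7-7q^8+\cdots).
\end{align*}
Let $U$ be one of them and $A(t)$ the asserted polynomial. The expansions give $U+1/U=A+O(q^7)$. Since $w_9$ fixes $U$, the group $\ker\chi_U$ fixes $U^2$. So for some $c$ the function
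\[
U^2+cU^{-2}+2-A^2=(c-1)q^4+O(q^5)
\]
is a polynomial in $t$. It must vanish, whence $c=1$ and $U+1/U=A$.
\end{proof}

\subsection{Using Beilinson's theorem}
Take one of the four pairs of units in the table below and call it $(u,v)$. Write its equations as $u+c/u=A(t)$ and $v+1/v=B(t)$. Put
\[
C=X_0(N)/(\ker\chi_u\cap\ker\chi_v),\qquad E=X_0(N)/\ker(\chi_u\chi_v).
\]
The map $C\to E$ has degree $2$, with involution $(u,v)\mapsto(c/u,1/v)$. The curve $E$ is $y^2=F(t)$, where $F$ is the squarefree part of $(A^2-4c)(B^2-4)$. The substitution in the column $X$ identifies $E$ over $\Q$ with the curve (\ref{Eg}). The points $t=\infty$ become $\pm P$.
\begin{center}\small
\begin{tabular}{ccclccc}
Case&$N$&Pair&$F(t)$&$X$&$k$&$\kappa$\\ \hline
1&34&$(u,v)$&$(t+2)(t+1)(t^2-5t+2)$&$-1/(t+2)$&$-1/2$&$3/2$\\
2&66&$(u,v)$&$(t+2)(t-1)(t^2-3t-6)$&$-3/(t+2)$&$-3$&$1/2$\\
3&90&$(u,v)$&$(t+3)(t-2)(t^2+5t+10)$&$-5/(t+3)$&$5$&$3/4$\\
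4&90&$(u,v')$&$(t-1)(t-2)(t^2+5t+10)$&$-1/(t-1)$&$1/2$&$3/4$
\end{tabular}
\end{center}

The curve $E$ has conductor $N$, and $X_0(N)\to E$ is defined over $\Q$. So a suitable form $\omega$ on $E$ pulls back to $\omega_f$, where $f$ is the newform of $E$. The group $G$ acts on $\omega_f$ through $\chi_u\chi_v$. In the four cases this gives, respectively,
\begin{gather*}
(a_2,a_{17})=(1,-1),\qquad(a_2,a_3,a_{11})=(-1,1,-1),\\
(a_2,a_5)=(-1,1),\qquad(a_2,a_5)=(1,-1).
\end{gather*}
The last column of the table is the resulting constant (\ref{kappa}) for the second unit of the pair.

On the imaginary axis $t$ and $y$ are real and finite. So the axis is mapped into the arc $t\ge t_0$ of $E(\R)$, where $t_0$ is the largest real root of $F$. Since $w_N$ changes the sign of $y$, the image joins the two ends $P$, $-P$ of this arc. The origin of $E$ is not on the arc, and therefore $|L(f,1)|=\Omega/3$.

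All $|G|$ cusps contribute equally in Proposition \ref{RS}, and $X_0(N)\to C$ has degree $|G|/4$. Hence
\begin{equation}\label{four}
|\langle\{u,v\},\omega\rangle_C|=\frac{8\pi}{3}\,\kappa\,\Omega\,L'(f,0).
\end{equation}

\subsection{The values $g(-3)$ and $g(5)$}
Apply Proposition \ref{sym}(iii) to $(u/2,-v)$ in Case 2 and to $(-u,v)$ in Case 3. Then $z$ and $h$ are functions on $E$, with $z(-p)=1/z(p)$, and
\begin{align*}
\text{Case 2:}\quad&h=-\tfrac12(t-1),&z+z^{-1}+2&=-\frac{t^2-3t-6}{t+1};\\
\text{Case 3:}\quad&h=-(t+3),&z+z^{-1}+2&=\frac{t^2+5t+10}{t+4}.
\end{align*}
In both cases the poles of $z+z^{-1}$ are simple and lie at $X=0$ and $X=k$. By Abel's theorem,
\[
(z)=\pm\bigl([P]-[-P]-[P+Q]+[-P+Q]\bigr).
\]
Also $(h)=2[e]-[P]-[-P]$, with $e=Q$ in Case 2 and $e=0$ in Case 3. Thus $R((z)*(h)^-)$ equals $\pm2R(\Delta)$ and $\pm6R(\Delta)$ respectively. The left side of (\ref{four}) is then $4|R(\Delta)|$ and $12|R(\Delta)|$. By (\ref{gR}),
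\[
g(-3)=2\kappa L'(f,0),\qquad g(5)=\tfrac23\kappa L'(f,0),
\]
which are (\ref{c66}) and (\ref{c90a}).

\subsection{The values $g(16)$ and $g(-16)$}
In Cases 1 and 4 write $u=a+bv$ with $a,b\in\Q(E)$. Then
\[
b^2=\frac{A^2-4c}{B^2-4},\qquad 2a=A-bB,\qquad a(p)\,a(-p)=c-b(p)^2 .
\]
The function $b$ is odd, with divisor $[Q']+[Q'']-[0]-[Q]$. Choose the sign of $P$ so that $b(P)=1$. Then $a$ has polar divisor $[0]+[Q]+2[-P]$. In the two cases $c-b^2$ equals
\[
\frac{8(2t^2+7t+4)}{(t+1)(t+2)}\qquad\text{and}\qquad\frac{-8(t+1)}{(t-1)(t-2)} .
\]

In Case 4 it follows that $a$ has a triple zero at $P$. By Abel's theorem its fourth zero is $P+Q$.

In Case 1 it has a double zero at $P$ and two zeros $S$, $S'$ over the roots of $2t^2+7t+4$. These are conjugate points over $\Q(\sqrt{17})$, with $b(S)=-b(S')=\pm\sqrt{17}$. The solutions of $b=-b(S)$ are $-S$ and $S+Q$. Since $t(S')\ne t(S)$, we get $S'=S+Q$. Abel's theorem now gives $2S=2P$. As $S$ is not rational, $\{S,S'\}=\{P+Q',P+Q''\}$.

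Consequently $R((a)*(b)^-)$ equals $2R(\Psi)$ in Case 1 and $6R(\Psi)$ in Case 4. The norms of $u$ and $v$ are constant. So by Proposition \ref{sym}(ii) the left side of (\ref{four}) is $4|R(\Psi)|$ and $12|R(\Psi)|$ respectively. The point $Q$ lies on $E(\R)^0$ in Case 4 but not in Case 1. By (\ref{gPsi}),
\[
g(16)=2\kappa L'(f,0),\qquad g(-16)=\tfrac43\kappa L'(f,0),
\]
which are (\ref{c34}) and (\ref{c90b}).

\subsection{The value $g(80)$}
Now let $C=X_0(90)/\langle w_9,w_{10}\rangle$ and $E=C/w_2$. Thus $E$ is the quotient of $X_0(90)$ by $\ker(\chi_u\chi_v\chi_{v'})$. By Proposition \ref{modeq} its equation is
\[
y^2=(t+2)(t-1)(t^2+5t+10).
\]
The substitution $X=-3/(t+2)$ identifies it with $E_g(3)$, and $t=-1$ at $\pm Z$.

Let $\zeta=e^{2\pi i/3}$, and let a subscript $j$ on $v$, $v'$, $t$ denote composition with $\tau\mapsto\tau+j/3$. The functions $T_j=t_j+1=\zeta^{-j}\xi+\zeta^j\xi^{-1}$ satisfy $T_0+T_2=-T_1$ and $T_0T_2=T_1^2-3$.

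We apply Proposition \ref{sym}(iii) to $\{v'_1,v_2\}$. Here $A=T_1^2-T_1-4$ and $B=T_2-1$, so
\[
h=T_0+1=t+2,\qquad z+z^{-1}+2=\frac{(T_1-3)(T_1+2)}{T_0}.
\]
Both $w_9$ and $w_{10}$ invert $v'_1$ and $v_2$, while $\sigma$ inverts exactly one of them. Hence $z$ is a function on $C$, and its norm to $E$ satisfies $\Nm z(-p)=1/\Nm z(p)$. The zeros and poles of $z$ are simple, and they are the points over $\xi=0,\infty,\pm i$.

We have $w_2^*v'_1=v'_2$ and $w_2^*v_2=1/v_1$, so
\[
\Nm z=\frac{(v'_1-v_2)(v'_2v_1-1)}{(v'_1v_2-1)(v'_2-v_1)}=\zeta+O(q).
\]
Thus $\Nm z$ takes the values $\zeta^{\pm1}$ at the two points $t=\infty$. In particular it is not constant, and its divisor must be $\pm2([Z]-[-Z])$. Since $(h)=2[0]-[P]-[-P]$, formula (\ref{proj}) and Proposition \ref{p80} give
\begin{equation}\label{tw}
|\langle\{v'_1,v_2\},\omega\rangle_C|=4\,|R(2[Z]-[Z+P]-[Z-P])|=\frac{2\pi}{3}\,\Omega^-g(80).
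\end{equation}

Take $\omega=-dt/y$, with $y=q^{-2}+\cdots$. As $E$ has conductor $30$, the pullback of $\omega$ is $\tilde f\,dq/q$, where $\tilde f$ is the newform $f_{30}$ of $E$ plus a multiple of $f_{30}(3\tau)$. Therefore
\[
\tilde f(\tau+\tfrac13)-\tilde f(\tau-\tfrac13)=\sqrt{-3}\,f(\tau),
\]
where $f=f_{30}\otimes\chi_{-3}$ is the newform of $E_g(80)$. The form $\omega$ is invariant under $w_2$ and $w_5$. So $f$ has $a_2=a_5=1$, and the constant (\ref{kappa}) for $f$ and $v$ is $\kappa=1/4$.

The group $V\times\langle w_{10}\rangle$ acts on $\log|v'_1|$, $\log|v_2|$ and $\omega$ through three characters whose product is trivial. It has two orbits of eight cusps, represented by $\infty$ and $w_2\infty$. The map $X_0(90)\to C$ has degree $4$. By Proposition \ref{RS}, the left side of (\ref{tw}) equals
\[
4\pi\,|I(\omega,v_1/v_2)|=4\pi\sqrt3\,|I(\omega_f,v)|=\pi\sqrt3\,|L(f,1)L'(f,0)| .
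\]
Since $g(80)>0$, we have $L(f,1)\neq0$. To prove (\ref{c90c}) it remains to show that $\sqrt3\,|L(f,1)|=\Omega^-$.

Up to sign, $\sqrt{-3}\,L(f,1)$ is the difference of the integrals of $\omega$ along the vertical rays from $i\infty$ to $\frac13$ and to $-\frac13$. On the imaginary axis $t=v+1/v\geq2$, so $\xi\ge(3+\sqrt5)/2$. Hence $T_0$ maps the two rays into the conjugate arcs
\[
\{\zeta^{\mp1}x+\zeta^{\pm1}/x:\ x\ge(3+\sqrt5)/2\},
\]
which join $\infty$ to the two non-real branch points of $E$. The preimage of each arc in $E$ is a simple arc from $P$ to $-P$. Together the two preimages form a simple closed curve $\gamma$, which complex conjugation reverses. The images of the two rays are conjugate, so the difference of the integrals is $0$ or $\pm\int_\gamma\omega$. It is not $0$. Hence the class of $\gamma$ is non-zero, therefore primitive, and therefore equal to $\pm\gamma^-$. This proves (\ref{c90c}).

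\section{The curve of conductor $84$}
\subsection{Modular equations}
The group $\Gamma_0(84)$ is conjugate to $\Gamma(2)\cap\Gamma_0(21)$. So $S_3\times\langle w_3,w_7\rangle$ acts on $X_0(84)$, transitively on the twelve cusps. Here $S_3$ is generated by $\tau\mapsto\tau+\frac12$ and an element $\rho$ of order $3$. Put
\[
s=\frac{\eta_2\eta_6}{\eta_{14}\eta_{42}}=q^{-2}-1+\cdots,\quad
\lambda=\frac{\eta_1^2\eta_4\eta_7^2\eta_{28}}{\eta_2^3\eta_{14}^3}=1-2q+2q^2-4q^3+6q^4+\cdots.
\]
The unit $s$ comes from $X_0(21)$, on which $w_3$ has a fixed point. So $s$ is invariant under $S_3$ and $w_3$. The Fricke involution gives $w_7^*s=7/s$. Thus $s+7/s$ generates the invariants of the whole group.

The unit $\lambda$ comes from $X_0(28)$, on which $w_7$ has a fixed point. It has degree one on $X_0(28)/w_7$ and takes the values $1,0,\infty$ at the three cusps. Its conjugates under $\rho$ are therefore $1/(1-\lambda)$ and $1-1/\lambda$. The same holds for $\lambda'=w_3^*\lambda=\lambda(3\tau)$.

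Let $\mu=\lambda/\lambda'$. With respect to $\langle\rho\rangle$ it has norm $1$ and trace
\[
T=\frac{\lambda}{\lambda'}+\frac{1-\lambda'}{1-\lambda}+\frac{1-1/\lambda}{1-1/\lambda'}=q^{-2}+q^{-1}+3+O(q^2).
\]
The trace of $1/\mu$ is $T'=w_3^*T=T(\tau+\frac12)$. Put $z=(T-T')/2$. Then $z^2$ and $T+T'$ are invariant under the whole group, and their expansions give
\[
z^2=s+1+7/s,\qquad T=z^2+z+3,\qquad T'=z^2-z+3 .
\]
So $X=s-1$, $W=2sz$ defines a map $X_0(84)\to E=E_g(6)$ over $\Q$. It has degree $6$, because $s$ has degree $12$.

Choose $\omega$ on $E$ with pullback $\omega_f$. The involutions $w_3$ and $w_7$ act on $E$ by $(s,z)\mapsto(s,-z)$ and $(s,z)\mapsto(7/s,z)$. Both change the sign of $\omega$, so $a_3=a_7=1$, and the constant (\ref{kappa}) for $\mu$ is $\kappa=2/3$. The imaginary axis is mapped onto the arc $s>0$, $z>0$ from $0$ to $Q$. Hence $|L(f,1)|=\Omega/2$.

\subsection{The value $g(6)$}
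Put $c=s+2$, $c'=7/s+2$ and $d=c-c'$. Define $m$ by $\mu=(m+z)/(m-z)$. The cubic equation of $\mu$ shows that $m$ has characteristic polynomial
\[
\Pi(m)=m^3+z^2m^2-z^2m-z^2(z^2+4).
\]
By substitution,
\[
\Pi(\pm z)=-4z^2,\qquad\Pi(-c)=\Pi(-c')=-d^2,\qquad\Pi'(-c)=(s+5)d .
\]
It follows that $x=(m+c')/(m+c)$ has norm $1$ and trace $-c$. By symmetry $1/x$ has trace $-c'$, so
\[
x^3+cx^2-c'x-1=0 .
\]
Thus $x$ is a modular unit. The three roots have orders $-2,1,1$ at $\infty$. Since $m=-q^{-2}+\cdots$, we have $\ord_\infty x\le0$, and so $\ord_\infty x=-2$.

The involutions $w_3$ and $w_7$ send $(x,\mu,\omega)$ to $(x,1/\mu,-\omega)$ and $(1/x,\mu,-\omega)$, and $\rho$ preserves $\omega$. Proposition \ref{RS} gives
\begin{multline}\label{L84}
|\langle\{x,\mu\},\omega\rangle_{X_0(84)}|=4\pi\,\bigl|-2I(\omega,\mu)+I(\omega,\rho^*\mu)+I(\omega,(\rho^2)^*\mu)\bigr|\\
=12\pi\,|I(\omega,\mu)|=4\pi\,\Omega\,L'(f,0).
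\end{multline}
On the other hand, Proposition \ref{sym}(i) and (\ref{proj}) show that the same regulator is
\[
4\Bigl\langle\Bigl\{\frac dz,\frac{(c+z)(c'-z)}{(c-z)(c'+z)}\Bigr\},\omega\Bigr\rangle_E
=8\Bigl\langle\Bigl\{\frac dz,\frac{c+z}{c-z}\Bigr\},\omega\Bigr\rangle_E ,
\]
where we used the symmetry $w_7$.

The duplication formula on $E$ is $s(2p)=(d/2z)^2$. So the divisor of $d/z$ is the pullback of $[Q]-[0]$ under multiplication by $2$. The function $c+z$ has polar divisor $2[0]+[Q]$, and hence three zeros $p_i$ with sum $Q$. The zeros of $c-z$ are the points $-p_i$. At $p_i$ we have $\Pi(-c)=\Pi(z)$, that is, $d^2=4z^2$. Thus $s(2p_i)=1$ and $2p_i=\pm P$. The three signs agree, because $\sum2p_i=0$.

By (\ref{dup}), the six points $\pm p_i$ contribute equal amounts $\pm\frac12R(\Delta)$. So the left side of (\ref{L84}) is $24|R(\Delta)|$, and (\ref{gR}) gives (\ref{c84}).

\section{The curve of conductor $37$}
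\subsection{A double cover}
Let $E=D(4,1)$, with newform $f=q+q^3-2q^4-q^7+O(q^9)$, which has $a_{37}=1$ and $L(f,1)\ne0$. The curve $E_1=E/\langle P\rangle$ is a quotient of $X_0(37)$ of degree $2$. Its N\'eron differential pulls back to $\pm\omega_f$ on $X_0(37)$, and to the N\'eron differential on $E$ \cite{MSD,Cr}.

Let $H$ be the group of cubes modulo $37$. Its cosets are
\begin{gather*}
H=\pm\{1,6,8,10,11,14\},\qquad2H=\pm\{2,9,12,15,16,17\},\\
4H=\pm\{3,4,5,7,13,18\}.
\end{gather*}
Let $\X=X_1(37)/H$ be the Shimura cover of $X_0(37)$. It is unramified of degree $3$, so it has genus $4$.

The maximal $\mu$-type subgroup of $J_0(37)$ is the Shimura subgroup, of order $3$ \cite[Theorem 2]{Ma}. It therefore equals the kernel $\mu_3$ of the dual isogeny $E_1\to E$. This means that $\X=X_0(37)\times_{E_1}E$. We get a map $\phi:\X\to E$ of degree $2$ with $\phi(\infty)=0$, under which the diamond operators become the translations by $\langle P\rangle$. Choose its sign so that $\omega=-dX/(2Y+4X+1)$ pulls back to $\omega_f$. Then
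\begin{align*}
X&=q^{-2}-2+q+q^2-q^3+q^4+O(q^6),\\
Y&=q^{-3}-2q^{-2}-q^{-1}+5-2q-4q^2+4q^3+O(q^5).
\end{align*}

Consider the products of Siegel functions
\[
G_j=q^{o_j}\prod_{n\ge1,\ n\bmod37\,\in\,2^jH}(1-q^n),\qquad(o_0,o_1,o_2)=(\tfrac12,-\tfrac72,\tfrac32),
\]
and put $u_1=G_1/G_2$, $u_2=G_2/G_0$, $u_3=G_0/G_1$. By the transformation formulas of \cite{Ya}, these are units on $X_1(37)$ with divisors lying over the cusp $\infty$ of $X_0(37)$. The diamond operators permute them cyclically up to constants. The group $H/\pm1$ is generated by elements with non-cuspidal fixed points, so the $u_j$ are units on $\X$. Their orders at $\infty$ are $-5$, $1$, $4$.

Let $\iota$ be the involution of $\phi$. The only pole of $u_1$ is $\infty$, where
\[
u_1=q^{-5}-q^{-3}+q^{-2}+q^{-1}+q^2+O(q^3).
\]
The principal part gives $u_1+\iota^*u_1=XY+2X^2+2Y+3X+c$ for a constant $c$. Then $\iota^*u_1=c-2+2q+2q^2+\cdots$.

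The norm of $u_1$ has zeros of orders $4$ and $1$ at the points $\pm P$, so it is a multiple of $XY$ or of $X(Y+4X+1)$. Dividing these by $u_1$ gives $1-2q-2q^2+\cdots$ and $1+2q-2q^2+\cdots$. Only the first is compatible with the expansion of $\iota^*u_1$, and we obtain
\[
\Nm u_1=-XY,\qquad c=1 .
\]

\subsection{Parallel lines over $\Q(\sqrt5)$}
Put $\delta_j=u_j-\iota^*u_j$, $l=X+Y$ and $m=X^2+3X+1$. The equation of $E$ is $l^2+(2X+1)l=Xm$, and the trace and norm of $u_1$ give
\[
\delta_1^2=(m+Xl)^2+4Xl^2 .
\]
The line $l=0$ passes through $P$ and through two points with $m=0$, which we may write as $P\pm A$. At these two points $\delta_1^2$ vanishes at least doubly. It also vanishes to odd order at the six branch points of $\phi$, and it has degree $10$. So $(\delta_1)$ is the ramification divisor plus $\phi^*d$, where
\[
d=[P+A]+[P-A]-5[0].
\]

Since $u_1u_2u_3=1$, we have $u_2^{-1}=a+bu_1$ with
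\[
a=-\frac{\delta_3\Nm u_1}{\delta_1},\qquad b=-\frac{\delta_2}{\delta_1\Nm u_2}.
\]
Write convolution as a product, and put $p=[P]$ and $\nu=(\Nm u_1)=4p+p^2-5$. Exchanging $u_2$ and $u_3$ only changes the sign of $\{u_1,u_2\}$. For the present computation we may thus assume that $(\Nm u_2)=\nu p$. Then
\[
(a)=\nu+d(p^2-1),\qquad(b)=-\nu p+d(p-1).
\]
Put $r=R(P)$ and $h_j=R([P+jA]+[P-jA])$. Using Proposition \ref{sym}(ii) and the oddness of $R$, we find
\begin{align*}
\pm\langle\{u_1,u_2\},\omega\rangle_\X&=R(\nu\nu^-p)+3R\bigl(\nu d^-(p^2-p)\bigr)+6R(dd^-p)\\
&=63r+3(-12h_1-75r)+6(h_2+5h_1+27r)\\
&=6(h_2-h_1).
\end{align*}

Translation by $P$ is the map $(X,Y)\mapsto(-Y/X^2,-Y/X^3)$. Writing $P+A=(x_0,-x_0)$ and translating twice, we get $A=(-1,-x_0)$. So the line $Y=-x_0$ passes through $A$, $A+P$ and $-2A-P$. It is parallel to the flex tangent $Y=0$ at $P$, and (\ref{par}) gives $h_2-h_1=-3r$. By (\ref{nR}),
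\begin{equation}\label{R37}
|\langle\{u_1,u_2\},\omega\rangle_\X|=18|r|=4\pi\,\Omega\,n(4).
\end{equation}

\subsection{The value $n(4)$}
By Proposition \ref{RS} the same regulator equals
\[
\pi\bigl(-5I(\omega,u_2)+I(\omega,u_3)+4I(\omega,u_1)\bigr)=3\pi\,I(\omega,G_0^2G_1G_2^{-3}).
\]
Let $\chi$ be the cubic character modulo $37$ with $\chi(2)=\zeta$, and let $\tau(\chi)$ be its Gauss sum. The exponents $2,1,-3$ are the values of $\frac23\Re\bigl((1-4\zeta)\chi\bigr)$ on $H$, $2H$, $4H$. By (\ref{conv}) the regulator is
\[
-2\pi L(f,2)\,\Re\frac{(1-4\zeta)\,L(f,\chi,1)}{L(\chi,2)} .
\]

The generalized Bernoulli number $B_{2,\bar\chi}$ is $4\sum_jo_j\zeta^{-j}=4\zeta(1-4\zeta)$, and $L(\chi,2)=\pi^2\tau(\chi)B_{2,\bar\chi}/37^2$. Define the real numbers
\[
\Lambda_j=\sum_{a\in2^jH}\int_{i\infty}^{a/37}\omega_f .
\]
Then $\tau(\bar\chi)L(f,\chi,1)=\sum_j\zeta^{-j}\Lambda_j$, and $\sum_j\Lambda_j=(a_{37}-1)L(f,1)=0$. Substituting, we see that the regulator is $-3\pi\Lambda_2L'(f,0)$. By (\ref{R37}),
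\[
n(4)=\frac{3|\Lambda_2|}{4\Omega}\,L'(f,0).
\]

The twelve cusps $a/37$ with $a\in4H$ coincide on $\X$, and their image lies in $\langle P\rangle$. The period lattice of $E$ is rectangular, as the discriminant $37$ is positive. So the real parts of the twelve integrals lie in a single class of $\frac13\Omega\Z$ modulo $\Omega\Z$. The integrals form six conjugate pairs, whence $\Lambda_2\in2\Omega\Z$. Therefore $n(4)/L'(f,0)$ is an integer multiple of $3/2$.

A crude estimate determines the multiple. The polynomial has absolute value greater than $1$ almost everywhere on the torus, so
\[
0<n(4)=\log4-\sum_{j\ge1}\frac{(3j)!}{3j\,(j!)^3\,4^{3j}}<1.39 .
\]
From $a_2=0$, $a_3=1$ and Hasse's bound,
\[
L'(f,0)\ge\frac{37}{4\pi^2}\cdot\frac89\cdot\frac{27}{25}\prod_{p\ge5}(1+p^{-3/2})^{-2}>0.49,
\]
because the product of $1+p^{-3/2}$ over all primes is $\zeta(3/2)/\zeta(3)<2.18$. Hence $0<n(4)/L'(f,0)<3$, and the ratio is $3/2$. This proves (\ref{c37}), and with it Theorem \ref{main}.

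\end{document}
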